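\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{{\bf\Gamma}}
\newcommand{\Sg}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\Pg}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\Dg}[1]{{\bf\Delta}^0_{#1}}
\newcommand{\Ana}{{\it\Sigma}^1_1}
\newcommand{\Hyp}{{\it\Delta}^1_1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pf}{\mathbb{P}_f}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\cqed}{\hfill$\diamond$\medskip}

\title{On bases for the Borel relations outside a Borel class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

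\noindent{\bf Abstract.} Let $\xi,\eta\geq2$ be countable ordinals. We consider the Borel relations with $\Sg\eta$ sections which are not $\Sg\xi$ (or not $\Pg\xi$), under continuous and injective continuous reducibility. If $\eta+\xi=\xi$, we give a concrete finite antichain basis for this class, with no countability or acyclicity assumption. If $\eta+\xi>\xi$, we show that there is no antichain basis and that every basis has size at least continuum, even for graphs. Consequently, the class of all non-$\Sg\xi$ Borel relations has an antichain basis only when $\xi=1$. When $\xi=2$, there is none even for locally countable relations. This answers the questions raised by Lecomte in his paper on small analytic relations.

\section{Introduction}

In [L2], Lecomte recognizes the small Borel relations lying in a given Borel class by means of finite lists of obstructions. We determine how far results of this kind extend.

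An {\bf analytic space} is a space homeomorphic to an analytic subset of a Polish space. All our relations are binary relations on analytic spaces. We write $(X,R)\leq_c(Y,S)$ if $R=(f\times f)^{-1}(S)$ for some continuous $f:X\to Y$, called a {\bf reduction}, and $(X,R)\sqsubseteq_c(Y,S)$ if $f$ can be taken injective. A {\bf basis} for a class of relations is a subclass having an element below each member of the class. It is an {\bf antichain basis} if its elements are pairwise incomparable. The word {\bf section} refers to both vertical and horizontal sections. A relation is {\bf locally countable} if its sections are countable, and is a {\bf graph} if it is symmetric and irreflexive. Throughout, $\G$ is one of the classes $\Sg\xi,\Pg\xi$, and $\xi$ is its {\bf rank}. The following is contained in Theorems 1.2, 1.3 and 1.5 of [L2].

\begin{thm}\label{old} (Lecomte) The following hold for $\leq_c$ and for $\sqsubseteq_c$.

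(1) If $\xi\geq3$, then the class of non-$\G$ locally countable Borel relations has an antichain basis with 34 elements.

(2) If $\xi=2$, then this class contains continuum many pairwise incomparable minimal elements.

(3) If $\xi=1$, then the class of all non-$\G$ relations has a finite antichain basis.
\end{thm}

Two problems are left open in [L2]. The first is whether the class in (2) has an antichain basis. The second concerns the ranks $\xi\geq3$ when no smallness is assumed: is there an antichain basis, and must every basis have size continuum? Our main result replaces local countability with a bound on the complexity of the sections, and gives the exact threshold.

\begin{thm}\label{main} Let $\G$ have rank $\xi\geq2$, let $2\leq\eta<\omega_1$, and let $\mathcal C$ be the class of non-$\G$ Borel relations with $\Sg\eta$ sections.

(1) If $\eta+\xi=\xi$, then $\mathcal C$ has a concrete $\sqsubseteq_c$-antichain basis with 4311 elements. Nine of them are graphs, and they form a basis for the graphs in $\mathcal C$. In particular, both classes have a finite $\leq_c$-antichain basis.

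(2) If $\eta+\xi>\xi$, then, for $\leq_c$ and for $\sqsubseteq_c$, the class $\mathcal C$ has no antichain basis, and all its bases have size at least continuum. The same holds for the class of graphs in $\mathcal C$.
\end{thm}

For instance, if $\xi$ is infinite, then (1) applies to all Borel relations with $F_\sigma$ sections. If $\xi$ is finite, then (2) already applies to these relations. Part (2) comes from a stronger statement. Call two relations {\bf incompatible} if no non-$\G$ relation is $\leq_c$-below both.

\begin{thm}\label{neg} Let $\G$ have rank $\xi\geq2$, and let $2\leq\eta<\omega_1$ satisfy $\eta+\xi>\xi$. There is a non-$\G$ Borel graph $\mathbb G$ on a Cantor space, with $\Sg\eta$ sections and locally countable if $\xi=2$, which has the following property. Every non-$\G$ relation $(Z,R)\leq_c\mathbb G$ has continuum many pairwise incompatible non-$\G$ restrictions to compact subsets of $Z$.
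\end{thm}

This solves both problems.

\begin{cor}\label{answer} For $\leq_c$ and for $\sqsubseteq_c$, the following classes have no antichain basis and no basis of size less than continuum:

(1) the non-$\G$ Borel relations, and the non-$\G$ Borel graphs, if $\xi\geq2$,

(2) the non-$\G$ locally countable Borel relations, and the graphs among them, if $\xi=2$.
\end{cor}

So the hypothesis of Theorem \ref{old}.(1) cannot be erased at any rank. It can be weakened at every rank, keeping the same basis.

\begin{thm}\label{rect} Let $\G$ have rank $\xi\geq3$, and assume that $\eta=2$ or $\eta+\xi=\xi$. The 34 relations of Theorem \ref{old}.(1) form a $\sqsubseteq_c$-basis for the non-$\G$ Borel relations with $\Sg\eta$ sections which contain no product of two Cantor sets.
\end{thm}

The case $\eta=2$ is a quick consequence of a Mycielski-type theorem of Lecomte ([L1], Theorem 3.2). The other case and Theorem \ref{main}.(1) rest on the following version of Galvin's partition theorem (19.7 in [K]), in which the homogeneous set keeps a given set complex. From now on, $<$ is the lexicographic order on $2^\omega$.

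\begin{thm}\label{galvin} Let $\xi,\eta\geq1$ be countable ordinals with $\eta+\xi=\xi$. Let $C\subseteq2^\omega$ be Borel and not $\Sg\xi$, let $B\subseteq2^\omega$ be nonempty and $\Pg\xi$, and let $H$ be a Borel relation on $2^\omega$ with $\Sg\eta$ sections. Then there is a continuous strictly increasing $f:2^\omega\to2^\omega$ with $B=f^{-1}(C)$, such that $(f(x),f(y))\in H$ either for all $x<y$, or for no $x<y$.
\end{thm}

The proof of Theorem \ref{galvin} follows the method of [L1], which combines the Debs-Saint Raymond representation of Borel sets with Louveau's topologies. What we add is a shift of these topologies, which preserves generic information about pairs. Theorem \ref{neg} uses oscillation of finite sets, an idea going back to Baumgartner [B] and Todor\v cevi\'c [T], and used in [L2] for Theorem \ref{old}.(2). We produce oscillation at every rank from the witnesses in a Borel code, and we read it through a set of integers whose density depends on the location. The absence of an antichain basis was previously known for the non-potentially closed relations (see [L-M]).

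\pf{Question} Does Theorem \ref{rect} remain true if the sections are only assumed to be in $\G$? We do not know.\medskip

Section 2 gathers some preliminaries. Theorems \ref{galvin}, \ref{main}.(1) and \ref{rect} are proved in Section 3, and the negative results in Section 4.

\section{Preliminary results}

\noindent{\bf Notation.} Assume that $\xi\geq2$. For $s\in2^{<\omega}$, $N_s$ is the associated basic clopen subset of $2^\omega$. We set $\supp(x):=\{n\mid x(n)=1\}$, and $\Pf$ is the set of $x\in2^\omega$ with finite support. As in [L2], we fix $\C\subseteq2^\omega$ with $\neg\C\in\G$ and $\C\cap N_s\notin\G$ for each $s$. We take $\C=\neg\Pf$ if $\G=\Sg2$, and $\C=\Pf$ if $\G=\Pg2$. We set
$$S_0:=\C,\quad S_1:=\emptyset,\quad S_2:=\neg\C,\quad S_3:=2^\omega,\quad\D:=2\times2^\omega,$$
and $\Delta(A):=\{(x,x)\mid x\in A\}$. If $R$ is a relation on $\D$, then $R_{\eps,\eps'}:=\{(x,y)\mid((\eps,x),(\eps',y))\in R\}$.

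The next result is from [Lo-SR] (see Theorem 2.5 in [L2]).

\begin{thm}\label{LSR} (Louveau-Saint Raymond) Let $K$ be a Cantor space and $B\subseteq K$, with $\neg B\in\G$ and $B\notin\G$. If $\xi=2$, assume that $(K,B)=(2^\omega,\C)$. Let $A_0,A_1$ be disjoint analytic subsets of a Polish space $X$ such that no set in $\G$ contains $A_0$ and misses $A_1$. Then there is an injective continuous $g:K\to X$ with $g[B]\subseteq A_0$ and $g[\neg B]\subseteq A_1$.
\end{thm}

A continuous map $h:Z\to2^\omega$ is {\bf complex on} $Y\subseteq Z$ if $h^{-1}(\C)\cap Y\notin\G(Y)$.

\begin{lem}\label{cx} Let $Z$ be an analytic space, and let $h$ be complex on $Z$.

(a) If countably many $\Dg\xi$ sets cover $Z$, then $h$ is complex on one of them.

(b) There is a continuous $g:2^\omega\to Z$ with $(h\circ g)^{-1}(\C)=\C$. In particular, $h$ is complex on a compact set.

(c) There are compact sets $Z_a\subseteq Z$, for $a\in2^\omega$, on which $h$ is complex and whose images $h[Z_a]$ have pairwise finite intersections.
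\end{lem}

\pf{Proof} For (a), make the sets disjoint and use the closure of $\Sg\xi$ under countable unions. For (b), apply Theorem \ref{LSR} in a Polish space containing $Z$.

For (c), we may assume that $Z$ is compact. Note that $\C\cap h[Z]\notin\G$. If $\xi\geq3$, Theorem \ref{LSR} gives an embedding $j:2^\omega\times2^\omega\to h[Z]$ with $j^{-1}(\C)=\C\times2^\omega$, and we set $K_a:=j[2^\omega\times\{a\}]$. If $\xi=2$, it gives an embedding $j:2^\omega\to h[Z]$ with $j^{-1}(\C)=\C$. We then set $K_a:=j[\{x\mid\supp(x)\subseteq I_a\}]$, where $(I_a)$ is an almost disjoint family of infinite subsets of $\omega$. In both cases $\C\cap K_a\notin\G$. By a theorem of Saint Raymond (24.20 in [K]), a set is in $\G$ as soon as its pre-image under a continuous surjection between metrizable compact spaces is. So $Z_a:=h^{-1}(K_a)$ is suitable.\qed

The following is the conjunction of Theorem 2.2 and Corollary 2.14 in [L2].

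\begin{lem}\label{red} (Lecomte) Any non-$\G$ Borel relation with sections in $\G$ is $\sqsubseteq_c$-above a relation $R$ of one of the following forms:

(I) $R$ is a relation on $2^\omega$ with $R\cap\Delta(2^\omega)=\Delta(\C)$,

(II) $R$ is a relation on $\D$ with $R_{\eps,\eps'}\cap\Delta(2^\omega)=\Delta(S_{t(\eps,\eps')})$ for all $\eps,\eps'$, where $t:2\times2\to4$ satisfies $t(0,1)=0$ and $t(0,0),t(1,1)\neq0$.
\end{lem}

\section{Finite bases}

\subsection{Effective topologies and representation of Borel sets}

The effective notions below will be relativized to a parameter. In this section, ``meager'' refers to the Gandy-Harrington topology on $2^\omega$, generated by the $\Ana$ sets, or to its square. The $\Ana$ set $\Omega:=\{x\mid\omega_1^x=\omega_1^{CK}\}$ meets every nonempty $\Ana$ set. It is Polish in this topology, and its $\Ana$ subsets are clopen in it. A {\bf condition} is a nonempty $\Ana$ subset of $\Omega$.

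Let $T_1$ be the usual topology. For $2\leq\rho<\omega_1^{CK}$, let $T_\rho$ be generated by the $\Ana$ sets which are $\Pg{\rho'}$ for some $\rho'<\rho$. We write $\cl_\rho$ for the closure in $T_\rho$. We need three results of Louveau [Lo].

\begin{itemize}
\item[(F1)] If $V$ is $\Ana$, then $\cl_\rho(V)$ is $\Ana$ and $\Pg\rho$, and hence $T_{\rho+1}$-open.
\item[(F2)] Every $\Pg\rho$ set differs from some $T_\rho$-closed set by a meager set.
\item[(F3)] A Borel relation on $2^\omega$ with $\Sg\eta$ vertical sections is $\Sg\eta$ in $(2^\omega,\tau)\times2^\omega$, for some finer Polish topology $\tau$.
\end{itemize}

A pair $(U,V)$ of $\Ana$ sets {\bf forces} a Borel relation $P$ if $(U\times V)\setminus P$ is meager.

\begin{lem}\label{pers} If $P$ has $\Pg\rho$ vertical sections and $(U,V)$ forces $P$, then $(U,\cl_\rho(V))$ forces $P$. The symmetric statement holds for horizontal sections.
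\end{lem}

\pf{Proof} By the Kuratowski-Ulam theorem, $V\setminus P_x$ is meager for comeager many $x\in U$. Fix such an $x$, and let $F$ be the $T_\rho$-closed set given by (F2) for $P_x$. The set $V\setminus F$ is open and meager, so it is empty. Thus $\cl_\rho(V)\subseteq F$, and $\cl_\rho(V)\setminus P_x$ is meager. We conclude by the Kuratowski-Ulam theorem.\qed

We now state the representation theorem (Theorems I-6.6, I-3.8 and I-4.1 in [D-SR]; see Section 2.1 in [L1]).

\begin{thm}\label{DSR} (Debs-Saint Raymond) Let $B\subseteq2^\omega$ be nonempty and $\Pg\xi$. Let $\theta$ be the predecessor of $\xi$ if it exists, and $\theta:=\xi$ otherwise. There are partial orders $(\preceq_\rho)_{\rho\leq\theta}$ on $2^{<\omega}$, a set $W\subseteq2^{<\omega}$, and ordinals $\lambda(t)<\xi$ for $t\in2^{<\omega}$, such that:

(R1) $\preceq_0$ is $\subseteq$, each $\preceq_\rho$ is a tree order with root $\emptyset$, these orders decrease with $\rho$, and $\preceq_\rho$ is the intersection of the previous ones if $\rho$ is a limit,

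(R2) if $s\preceq_\rho t\preceq_\rho u$ and $s\preceq_{\rho+1}u$, then $s\preceq_{\rho+1}t$,

(R3) if $t\preceq_{\lambda(t)}u$, then $t\preceq_\theta u$,

(R4) $W$ is $\preceq_\theta$-upward closed and $\emptyset\notin W$; each $x\in2^\omega$ has a unique infinite $\preceq_\theta$-branch of initial segments, and this branch meets $W$ exactly when $x\notin B$.
\end{thm}

Here $W$ is the set of sequences lying on the branch of no point of $B$. In the successor case $\lambda(t)=\theta$. In the limit case, (R3) is the uniformity of the resolution family. For $u\neq\emptyset$, we denote by $u^\rho$ the immediate $\preceq_\rho$-predecessor of $u$.

\subsection{Proof of Theorem \ref{galvin}}

Note that $\xi$ is infinite. We set $\delta:=\eta+1$, so that $\delta+1+\xi=\xi$. By (F3), $H$ belongs to a countable well-ordered family $\mathcal P$ of Borel relations with $\Pg\delta$ vertical sections, in which each member is a rectangle $A\times N$ with $A$ Borel and $N$ clopen, or the complement of an earlier member, or a countable union of earlier members. We choose the parameter so that $C$ and these sets $A$ are $\Hyp$ and $\xi<\omega_1^{CK}$.

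We use the shifted closures $c_\rho:=\cl_{\delta+1+\rho}$, for $\rho<\xi$. If $V$ is $\Ana$, then by (F1) the set $c_\rho(V)$ is $\Ana$ and open for $T_{\delta+1+\rho+1}$, and hence for $T_\xi$.

A pair of conditions $(U,V)$ {\bf settles} a rectangle $A\times N\in\mathcal P$ if $U$ is contained in $A$ or in $\neg A$, and $V$ is contained in $N$ or in $\neg N$. It settles a union $P=\bigcup_mP_m$ of $\mathcal P$ if it forces $\neg P$ or some $P_m$. Complements are always settled. Settling is preserved under shrinking. By the Baire property, any pair of conditions can be shrunk so as to settle a given member of $\mathcal P$.

The $\Ana$ set $M:=C\cap\cl_\xi(\neg C)$ is nonempty, since $\neg C$ is not $\Pg\xi$. It has no $\Hyp$ point, as such points are $T_2$-isolated. So every condition contained in $M$ has at least two points.

We set $H_1:=H$ and $H_0:=\neg H$. A condition $V$ is {\bf $i$-split} if there are $r\in2^{<\omega}$ and conditions $V_\eps\subseteq V\cap N_{r\eps}$ such that $(V_0,V_1)$ forces $H_i$. This fails exactly when $(V,V)$ forces
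$$Q_i:=\{(x,y)\mid x\geq y\ \vee\ (x,y)\notin H_i\},$$
a relation with $\Pg\delta$ sections. Every condition contained in $M$ is $0$-split or $1$-split, and subconditions of a non-$i$-split condition are not $i$-split. So we can fix $i\in2$ and a condition $U_\emptyset\subseteq M$ all of whose subconditions are $i$-split.

\pf{Claim 1} {\it Every condition $V\subseteq c_0(U_\emptyset)$ is $i$-split.}\medskip

Otherwise $(\cl_\delta(V),\cl_\delta(V))$ forces $Q_i$, by two applications of Lemma \ref{pers}. The set $\cl_\delta(V)$ is $T_{\delta+1}$-open and meets $c_0(U_\emptyset)$, so it meets $U_\emptyset$. The intersection is a subcondition of $U_\emptyset$ which is not $i$-split, a contradiction.\cqed

We apply Theorem \ref{DSR} to $B$, and we enumerate $\mathcal P$ in order type at most $\omega$. We construct conditions $U_u$, for $u\neq\emptyset$, such that:

\begin{itemize}
\item[(1)] $U_u\subseteq M$ if $u\notin W$, and $U_u\subseteq\neg C$ if $u\in W$,
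\item[(2)] $U_u\subseteq U_{u^\theta}$ if $u$ and $u^\theta$ are both in $W$ or both outside $W$,
\item[(3)] $U_u\subseteq c_\rho(U_{u^\rho})$ if $\rho\leq\lambda(u)$,
\item[(4)] for each $t$, there are $V^t_0,V^t_1$ witnessing that $U_t$ is $i$-split, with $U_{t\eps}\subseteq c_0(V^t_\eps)$,
\item[(5)] $U_u$ has diameter at most $2^{-|u|}$, for the usual metric and for a fixed complete metric on $\Omega$,
\item[(6)] $(U_s,U_t)$ settles the first $n$ members of $\mathcal P$ if $s\neq t$ have length $n$.
\end{itemize}

Note that (3), applied with $\rho=0$, gives
$$U_t\subseteq c_0(U_s)\quad\mbox{whenever }s\subseteq t.\eqno(*)$$

Assume that this is done. Let $x\in2^\omega$, and let $(s_n)$ be its branch. By (2), the sequence $(U_{s_n})$ is eventually decreasing. By (5), there is a unique point $f(x)$ belonging to $U_{s_n}$ for all large $n$. By (1) and (R4), $B=f^{-1}(C)$. By $(*)$, $f(x)$ is in the usual closure of $U_s$ for each $s\subseteq x$, so $f$ is continuous. It is strictly increasing by (4).

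\pf{Claim 2} {\it Let $x\neq y$, let $(s_n)$ be the branch of $x$, and let $t_n$ be the initial segment of $y$ of length $|s_n|$. Let $P\in\mathcal P$. For all large $n$, the pair $(U_{s_n},U_{t_n})$ forces $P$ if $(f(x),f(y))\in P$, and forces $\neg P$ otherwise.}\medskip

We argue by induction along the well-order of $\mathcal P$. For a rectangle, we use (6) and the fact that $f(x)\in U_{s_n}$ and $f(y)\in\overline{U_{t_n}}$. The case of a complement is clear, as is the case of a union containing $(f(x),f(y))$.

Suppose that $(f(x),f(y))\notin P=\bigcup_mP_m$. Let $n$ be so large that $(U_{s_n},U_{t_n})$ settles $P$ and the $U_{s_{n'}}$ decrease from $n$ on. If this pair forces some $P_m$, then so do all later pairs, by $(*)$ and Lemma \ref{pers}. But these pairs eventually force $\neg P_m$, by the induction hypothesis, which is absurd. So the pair forces $\neg P$.\cqed

Now let $x<y$, with $t0\subseteq x$ and $t1\subseteq y$. As all sections of $H_i$ are $\Pg\delta$, the pair $(c_0(V^t_0),c_0(V^t_1))$ forces $H_i$, by Lemma \ref{pers}. By (4) and $(*)$, so does $(U_{s_n},U_{t_n})$ for large $n$. By Claim 2, $(f(x),f(y))\in H_i$, as desired.

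It remains to perform the construction. Suppose that it is done up to length $n$, and let $u=t\eps$ with $|t|=n$. Claim 1 and $(*)$ provide $V^t_0$ and $V^t_1$. Let $t=v_0\supsetneq\dots\supsetneq v_k=u^\theta$ be the values of $u^\rho$ for $\rho\leq\theta$. By (R1), there is a largest $\rho_j$ with $u^{\rho_j}=v_j$, and $v_{j+1}=u^{\rho_j+1}$ if $j<k$.

\pf{Claim 3} {\it If $j<k$, then $\rho_j+1<\xi$ and $U_{v_j}\subseteq c_{\rho_j+1}(U_{v_{j+1}})$.}\medskip

Put $\rho:=\rho_j$. By (R2), $v_{j+1}\prec_{\rho+1}v_j$. Let $v$ satisfy $v_{j+1}\prec_{\rho+1}v\preceq_{\rho+1}v_j$. Then $v\preceq_\rho u$, but $v\not\preceq_{\rho+1}u$. By (R3), $\rho+1\leq\lambda(v)$, so that $U_v\subseteq c_{\rho+1}(U_{v^{\rho+1}})$ by (3). We compose these inclusions.\cqed

We set $Y_0:=V^t_\eps$ and $Y_{j+1}:=U_{v_{j+1}}\cap c_{\rho_j}(Y_j)$. Inductively, $Y_j$ is a subcondition of $U_{v_j}$. Indeed, $c_{\rho_j}(Y_j)$ is a neighborhood of $Y_j$ in the topology defining $c_{\rho_j+1}$, so it meets $U_{v_{j+1}}$ by Claim 3. Moreover, $Y_k\subseteq c_{\rho_j}(Y_j)$ for each $j<k$.

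If $u$ and $v_k$ are on the same side of $W$, we set $U'_u:=Y_k$. Otherwise $v_k\notin W$ and $u\in W$. In this case $Y_k\subseteq\cl_\xi(\neg C)$, so the $T_\xi$-open set $c_{\lambda(u)}(Y_k)$ meets $\neg C$. We then let $U'_u$ be a condition contained in $c_{\lambda(u)}(Y_k)\setminus C$.

Let $\rho\leq\lambda(u)$, and let $j$ be least with $\rho\leq\rho_j$. Then $u^\rho=v_j$ and, in both cases,
$$U'_u\subseteq c_\rho(Y_k)\subseteq c_\rho(Y_j)\subseteq c_\rho(U_{u^\rho}).$$
For $\rho=0$, this also gives $U'_u\subseteq c_0(V^t_\eps)$. So the sets $U'_u$ satisfy (1)-(4). Finitely many shrinkings, which preserve these properties, ensure (5) and (6) at length $n+1$.\qed

\subsection{Proof of Theorems \ref{main}.(1) and \ref{rect}}

\noindent{\bf Notation.} Let $\mathcal L$ be the set of the four relations $\emptyset$, $<$, $>$, $\neq$ on $2^\omega$. The {\bf canonical relations} are

\begin{itemize}
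\item[(I)] the relations $\Delta(\C)\cup L$ on $2^\omega$, where $L\in\mathcal L$,
\item[(II)] the relations $R$ on $\D$ given by $R_{\eps,\eps'}=\Delta(S_{t(\eps,\eps')})\cup L(\eps,\eps')$, where $t$ is as in Lemma \ref{red} and $L:2\times2\to\mathcal L$.
\end{itemize}

They are not in $\G$, and their sections are $\Sg2$. The {\bf reversal} exchanges $<$ and $>$ everywhere in the definition. The {\bf exchange}, defined in type (II) when $t(1,0)=0$, interchanges the two copies of $2^\omega$. Let $\mathcal E^\G$ contain one canonical relation from each orbit under these operations.

\pf{Proof of Theorem \ref{main}.(1)} We apply Theorem \ref{galvin} to $C:=\C$, passing to complements if $\G=\Pg\xi$. Let $\bar x(n):=1-x(n)$. Taking $B:=\{x\mid\bar x\in\C\}$ and composing with $x\mapsto\bar x$, we get a continuous strictly decreasing $f$ with $f^{-1}(\C)=\C$. Thus canonical relations in the same orbit are $\sqsubseteq_c$-equivalent.

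Any member of $\mathcal C$ has sections in $\G$, since $\eta<\xi$. So it is above some $R$ as in Lemma \ref{red}, and $R$ has $\Sg\eta$ sections. We apply Theorem \ref{galvin} with $B:=\C$ successively to $R$ and $R^{-1}$ in type (I), and to all the $R_{\eps,\eps'}$ and their inverses in type (II). Each time we pull $R$ back by $f$, acting on both copies in type (II). This preserves the form of $R$ on the diagonals, as well as the homogeneity already obtained. We end with a canonical relation, so $\mathcal E^\G$ is a basis.

Suppose now that $e$ is an injective reduction of a canonical relation $R$ to a canonical relation $R'$, with parameters $t,L$ and $t',L'$. In type (I), we identify $2^\omega$ with $\{0\}\times2^\omega$ and set $t(0,0):=0$. On some basic clopen set $N$, we can write $e(\eps,x)=(\pi(\eps),g_\eps(x))$.

If $R$ has type (II), then $g_0=g_1$ on $N$. Otherwise $g_0<g_1$ or $g_0>g_1$ on a smaller basic clopen set, on which the truth of $(e(0,x),e(1,x))\in R'$ does not depend on $x$; but this statement is equivalent to $x\in\C$. So $\pi$ is injective and $R'$ has type (II).

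In any case, we get an injective continuous map $g:=g_0$ on $N$ with
$$S_{t(\eps,\eps')}\cap N=g^{-1}(S_{t'(\pi(\eps),\pi(\eps'))}).$$
As $\C\cap N\notin\G$ and $S_1,S_2,S_3\in\G$, the equality $t(\eps,\eps')=0$ implies $t'(\pi(\eps),\pi(\eps'))=0$. Hence $R'$ has the same type as $R$, $g^{-1}(\C)=\C\cap N$, and $t=t'\circ(\pi\times\pi)$. Looking at two points $x<y$ of $N$, we see that $L$ is $L'\circ(\pi\times\pi)$ if $g(x)<g(y)$, and its reversal otherwise. So $R$ and $R'$ are in the same orbit, and $\mathcal E^\G$ is an antichain.

There are 3 orbits of type (I), and $27\cdot(256+16)/2=3672$ orbits of type (II) with $t(1,0)\neq0$. By Burnside's lemma, there are $(2304+144+48+48)/4=636$ orbits with $t(1,0)=0$. The total is 4311.

A canonical relation is a graph exactly when it has type (II), $t(0,0)=t(1,1)=1$, $t(1,0)=0$, $L(0,0),L(1,1)\in\{\emptyset,\neq\}$ and $L(1,0)=L(0,1)^{-1}$. This gives $3\cdot3=9$ orbits, and any relation below a graph is a graph. Finally, a finite $\sqsubseteq_c$-basis is a $\leq_c$-basis, and contains a $\leq_c$-antichain basis.\qed

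\pf{Proof of Theorem \ref{rect}} By Theorem \ref{old}.(1), it is enough to find a non-$\G$ locally countable relation $\sqsubseteq_c$-below the given one. If $\eta+\xi=\xi$, the previous proof provides a canonical relation below it. This relation contains no product of two Cantor sets, so all its $L$'s are empty and we are done.

If $\eta=2$, we take $R$ as in Lemma \ref{red}, and we let $H$ be $R$ or $\bigcup_{\eps,\eps'}R_{\eps,\eps'}$, according to the type. We choose a parameter making $\xi$ recursive and $H,\C$ be $\Hyp$, and we let $V$ be the set of non-$\Hyp$ points. Then $H\cap V^2$ is meager. Otherwise $R$ or some $R_{\eps,\eps'}$ is comeager in a product of two conditions contained in $V$. These conditions are perfect Polish spaces, so this relation contains a product of two Cantor sets (19.6 in [K]).

Theorem 3.2 in [L1] applies when $\xi\geq3$, $H$ has $\Sg2$ vertical sections and $H\cap V^2$ is meager (it is used in this form in the proof of Theorem 4.6 in [L2]). It gives an injective continuous $f$ with $f^{-1}(\C)=\C$ and $(f(x),f(y))\notin H$ whenever $x\neq y$. The pullback of $R$ by $f$ is as desired.\qed

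\section{The absence of minimal relations}

\subsection{Oscillation}

For finite $a,b\subseteq\omega$, let $\osc(a,b)$ be the number of pairs of consecutive elements of $a\triangle b$ having one element in $a$ and the other in $b$. We set $c(a,b):=\lfloor\osc(a,b)/2\rfloor$. For $\alpha\in[\frac13,\frac23]$, let
$$I_\alpha:=\{m\in\omega\mid\lfloor(m+1)\alpha\rfloor>\lfloor m\alpha\rfloor\}.$$
The number of elements of $I_\alpha$ among $n$ consecutive integers differs from $n\alpha$ by less than 1. In particular, any three consecutive integers meet both $I_\alpha$ and its complement.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. ``For almost all $s\in\omega^j$'' means ``for $\mathcal U$-almost all $s(0)$, for $\mathcal U$-almost all $s(1)$, and so on''. Given subsets $(a_s)_{s\in\omega^k}$ of $\omega$, we define $a_s:=\lim_{i\to\mathcal U}a_{si}$ for $|s|<k$ by downward induction, the limit being taken in $2^\omega$. The family is a {\bf $k$-array} if all the $a_s$ with $|s|\leq k$ are finite. This is automatic if the original sets have bounded size. A level $j<k$ is {\bf active} if $a_s\neq a_{s|j}$ for almost all $s\in\omega^{j+1}$. The array is {\bf full} if all its levels are active.

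\begin{lem}\label{osc} Let $n\geq1$, $k:=3n$, $\alpha,\alpha'\in[\frac13,\frac23]$, and let $(a_s),(b_t)$ be full $k$-arrays.

(a) There are $s,t\in\omega^k$ with $c(a_s,b_t)\in I_\alpha$.

(b) If $(a'_s),(b'_t)$ are $k$-arrays and $c(a_s,b_t)\in I_\alpha\Leftrightarrow c(a'_s,b'_t)\in I_{\alpha'}$ for all $s,t\in\omega^k$, then $|\alpha-\alpha'|<2/n$.
\end{lem}

\pf{Proof} Let $w$ be a word containing each of the letters $0,1$ exactly $k$ times. Reading $w$, we build $s$ and $t$ term by term, extending $s$ at a letter $0$ and $t$ at a letter $1$. By choosing each term in a suitable member of $\mathcal U$, we ensure the following in each of the arrays considered. Each step adds to the current set a block lying above all the integers met so far, including those in $a_\emptyset,b_\emptyset,a'_\emptyset,b'_\emptyset$, and this block is nonempty exactly when the level is active.

Then $\osc(a_s,b_t)$ is the number of changes of letter in $w$, plus a constant depending only on the first letter of $w$. Let $w'$ be the subword of $w$ corresponding to the active levels of the primed arrays. Then $\osc(a'_s,b'_t)$ depends only on $w'$, and is given by the same rule if $w'$ is nonempty.

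(a) Take words starting with $0$ and having $j$ runs of each letter, for $j=1,2,3$. They give three consecutive values of $c(a_s,b_t)$.

(b) Suppose that $(a'_s)$ has fewer than $n$ active levels. Then for some $p<n$ the levels $3p,3p+1,3p+2$ are inactive. For $j=1,2,3$, take $w:=0^{3p}u_j0^{k-3p-3}$, where $u_j$ starts with $0$, has three $0$'s and $k$ $1$'s, and has $j$ runs of each letter. The word $w'$ does not depend on $j$, while $c(a_s,b_t)$ takes three consecutive values. This is absurd. The same argument applies to $(b'_t)$.

So, for each primed array, we can cut the levels into $n$ intervals, each containing an active level. For $1\leq j\leq n$, take a word starting with $0$ and having $j$ runs of each letter, each run corresponding to a union of these intervals. Both $w$ and $w'$ start with $0$ and have $2j-1$ changes. Hence $c(a_s,b_t)=m+j$ and $c(a'_s,b'_t)=m'+j$, where $m,m'$ do not depend on $j$. Thus $I_\alpha\cap(m,m+n]$ and $I_{\alpha'}\cap(m',m'+n]$ have the same size, and $n|\alpha-\alpha'|<2$.\qed

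\noindent{\bf Notation.} For $r\in2^{<\omega}$, we set $\alpha(r):=\frac13+\sum_{i<|r|}2r(i)3^{-i-2}\in[\frac13,\frac23]$. If $u,u'$ are incomparable, $r\supseteq u$ and $r'\supseteq u'$, then
$$|\alpha(r)-\alpha(r')|\geq3^{-|u|-1}.\eqno(**)$$
We will define a set $X\subseteq2^\omega$ and maps $F_l$, for $l\in\omega$, from $X$ into the finite subsets of $\omega$. They determine a graph $O\subseteq X^2$ as follows. If $x\neq y$ are in $X$ and $r:=x\wedge y$ is their longest common initial segment, then
$$(x,y)\in O\ \Leftrightarrow\ c\big(F_{|r|}(x),F_{|r|}(y)\big)\in I_{\alpha(r)}.$$
Two continuous maps $h,h':Z\to2^\omega$ are {\bf $O$-equivalent} if
$$(h(z),h(z'))\in O\Leftrightarrow(h'(z),h'(z'))\in O$$
whenever $h(z)\neq h(z')$ and $h'(z)\neq h'(z')$. We will see that such maps essentially coincide.

\subsection{The rank at least three}

Here $\xi\geq3$ and $\eta+\xi>\xi$. Decreasing $\eta$, we may assume that either $\xi$ is finite and $\eta=2$, or $\omega\leq\eta\leq\xi$.

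We fix a Borel code for $\C$, that is, sets $A_\sigma=\bigcup_{i\in\omega}A_{\sigma,i}$, for $\sigma\in\omega$, with ranks $1\leq\rk(\sigma)\leq\xi$, such that:

\begin{itemize}
\item $A_{\sigma,i}$ is clopen if $\rk(\sigma)=1$, and is the complement of some $A_{\sigma'}$ of smaller rank otherwise,
\item one of the $A_\sigma$'s is $\C$ or $\neg\C$.
\end{itemize}

The {\bf witness} $w_\sigma(x)$ is the least $i$ with $x\in A_{\sigma,i}$, and is $\infty$ if $x\notin A_\sigma$. We call $\sigma$ {\bf low} if $\rk(\sigma)<\eta$. We set $X:=2^\omega$ and
$$F_l(x):=\{w_\sigma(x)\mid\sigma<l\mbox{ is low}\}\cap\omega.$$
The fibers of $F_l$ are $\Sg\eta$. So $O$ and its complement are $\Sg\eta$, and in particular $O\in\G$.

Let $\tau_\beta$ be generated by the usual topology and the sets $A_\sigma,\neg A_\sigma$ with $\rk(\sigma)<\beta$. It is Polish, by induction on $\beta$ (13.2 and 13.3 in [K]). If $\rk(\sigma)\leq\beta$, then each $A_{\sigma,i}$ is $\tau_\beta$-clopen, so that $A_\sigma$ is $\tau_\beta$-open and $w_\sigma$ is $\tau_\beta$-locally constant on $A_\sigma$.

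A {\bf $k$-fan} with {\bf coordinates} $\sigma_0,\dots,\sigma_{k-1}$ is a family $(y_s)_{s\in\omega^k}$ of points of $2^\omega$ such that, for each $j<k$, $w_{\sigma_j}(y_s)$ is finite, is at least $s(j)$, and depends only on $s|(j+1)$. A $0$-fan is a point. If the coordinates are low and less than $l$, then $(F_l(y_s))$ is a full $k$-array. Indeed, $w_{\sigma_j}(y_s)$ belongs to the set indexed by $s|(j+1)$, and not to the set indexed by $s|j$ if $s(j)$ is large.

\begin{lem}\label{fan} Let $K\subseteq2^\omega$ be compact with $\C\cap K\notin\G$. Then, for each $k$, $K$ contains a $k$-fan with low coordinates.
\end{lem}

\pf{Proof} For $Y\subseteq2^\omega$ and $\sigma$ of rank $\beta$, let $E_\sigma(Y)$ be the $\tau_\beta$-closure of $Y\cap A_\sigma$, minus $A_\sigma$. This set is $\tau_\beta$-closed.

\pf{Claim 1} {\it If $E_\sigma(Y)$ contains a $k$-fan $(e_s)$ with coordinates of rank at most $\beta$, then $Y$ contains a $(k+1)$-fan with coordinates of rank at most $\beta$.}\medskip

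Indeed, for each $i$, the point $e_s$ has a $\tau_\beta$-neighborhood which misses $\bigcup_{i'<i}A_{\sigma,i'}$ and on which the witnesses $w_{\sigma_j}$ of the fan are constant. We pick $y_{si}\in Y\cap A_\sigma$ in this neighborhood, and we add $\sigma$ as last coordinate.\cqed

We now assume that $K$ contains no $k$-fan with low coordinates, and we show that $\C\cap K\in\Dg\xi$.

\pf{Case 1} $\xi$ is finite, so that the low indices are those of rank one.

We show by induction on $k$ that a closed set $Y$ with no $k$-fan with low coordinates is a countable union of $G_\delta$ sets, in each of which all the low $A_\sigma$'s are relatively clopen. For $k=0$, $Y$ is empty. For $k+1$, the induction hypothesis applies to the closed sets $E_\sigma(Y)\subseteq Y$ with $\sigma$ low, by Claim 1. The rest of $Y$ is a $G_\delta$ set in which the low $A_\sigma$'s are clopen.

In each of the $G_\delta$ pieces of $K$, any $A_\sigma$ of rank $m\geq2$ is relatively $\Sg{m-1}$. As $\xi\geq3$, both $\C\cap K$ and $K\setminus\C$ are $\Sg\xi$.

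\pf{Case 2} $\omega\leq\eta\leq\xi$.

\pf{Claim 2} {\it If $Y$ is $\tau_\gamma$-closed and contains no $k$-fan with coordinates of rank less than $\gamma$, then $Y\in\Pg{2k+1}(2^\omega)$.}\medskip

We argue by induction on $k$, for all $\gamma$ at once. The case $k=0$ is clear. Assume that $Y$ contains no such $(k+1)$-fan, and put $m:=2k+2$. If $\rk(\sigma)<\gamma$, then $E_\sigma(Y)\in\Pg{m-1}$, by Claim 1 and the induction hypothesis.

We check that $A_\sigma\cap Y\in\Dg m(Y)$, by induction on $\beta:=\rk(\sigma)<\gamma$. By this second induction hypothesis, the trace on $Y$ of any $\tau_\beta$-open set is in $\Sg m(Y)$. Now $A_\sigma$ is $\tau_\beta$-open, and $Y\setminus A_\sigma$ is the union of $Y\cap E_\sigma(Y)$ and of the trace of a $\tau_\beta$-open set. So $A_\sigma\cap Y\in\Dg m(Y)$.

It follows that every open subset of the Polish space $(Y,\tau_\gamma)$ is in $\Sg m(Y)$. We conclude by a classical argument. Fix a complete metric $d$ on this space, dominating the usual metric, and a countable basis $(O_p)$ of nonempty open sets. Choose $B_p\in\Sg m(2^\omega)$ contained in the usual closure of $O_p$, with $B_p\cap Y=O_p$. Then $x\in Y$ if and only if
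\begin{itemize}
\item for each $j$, there is $p$ with $x\in B_p$ and $d\mbox{-diam}(O_p)\leq2^{-j}$,
\item $x\notin B_p\cap B_q$ whenever $O_p\cap O_q=\emptyset$.
\end{itemize}
Indeed, if these hold, then the sets $O_p$ given by the first clause pairwise meet, so they converge to a point of $Y$, which must be $x$. Thus $Y\in\Pg{m+1}=\Pg{2k+3}$.\cqed

If $\sigma$ is low, then Claim 2 applies to $K\cap A_\sigma$ and $K\setminus A_\sigma$, with $\gamma:=\eta$. So $K\cap A_\sigma\in\Dg{2k+2}$. By induction on $\beta$, $K\cap A_\sigma\in\Sg{2k+2+\beta}$ if $\rk(\sigma)\leq\eta+\beta$. Write $\xi=\eta+\beta$. Then $\beta<\xi$, since $\eta+\xi>\xi$. As $\xi$ is infinite, $2k+2+\beta<\xi$. Hence $\C\cap K\in\Dg\xi$.\qed

\begin{lem}\label{rig3} Let $Z$ be an analytic space, and let $h,h':Z\to2^\omega$ be $O$-equivalent with $h^{-1}(\C)=h'^{-1}(\C)$. Then $h$ is not complex on $\{z\mid h(z)\neq h'(z)\}$.
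\end{lem}

\pf{Proof} We argue by contradiction. By Lemma \ref{cx}, we may assume that $Z$ is compact, that $h$ is complex on $Z$, and that $h[Z]\subseteq N_u$ and $h'[Z]\subseteq N_{u'}$ with $u,u'$ incomparable. Fix $n$ with $2/n\leq3^{-|u|-1}$, and put $k:=3n$. Call a family $(z_s)_{s\in\omega^k}$ in $Z$ {\bf $l$-good} if $(h(z_s))$ is a $k$-fan whose coordinates are low and less than $l$. Let $P_l$ be the set of points all of whose neighborhoods contain an $l$-good family.

Suppose that, for some $l$, there are $z_0,z_1\in P_l$ with
$$h(z_0)|l=h(z_1)|l,\qquad h(z_0)\neq h(z_1),\qquad h'(z_0)\neq h'(z_1).$$
Put $r:=h(z_0)\wedge h(z_1)$ and $r':=h'(z_0)\wedge h'(z_1)$, so that $|r|\geq l$. These two sequences do not change when $z_0,z_1$ move in small neighborhoods, and we pick an $l$-good family in each neighborhood. Applying $F_{|r|}\circ h$ gives two full $k$-arrays, and applying $F_{|r'|}\circ h'$ gives two $k$-arrays. By $O$-equivalence and Lemma \ref{osc}.(b), $|\alpha(r)-\alpha(r')|<2/n$. This contradicts $(**)$.

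So, for each $l$ and each $v\in2^l$, any two points of $P_l\cap h^{-1}(N_v)$ have the same image under $h$ or under $h'$. This implies that $h$ or $h'$ is constant on this set. Hence $\bigcup_lP_l$ is covered by countably many fibers of $h$ and $h'$. These fibers are closed, and each is contained in $h^{-1}(\C)$ or disjoint from it. The complement of their union is $G_\delta$, hence $\Dg\xi$. By Lemma \ref{cx}, $h$ is complex on a compact set $Z'$ missing all the $P_l$'s.

By Lemma \ref{fan} applied to $h[Z']$, the set $Z'$ contains an $l$-good family $(z_s)$ for some $l$. But $Z'$ is covered by finitely many open sets containing no $l$-good family. One of them contains $z_s$ for almost all $s$, and hence for all the leaves $s$ of a subtree of $\omega^{\leq k}$ branching infinitely at each non-terminal node. Enumerating the successors of each node increasingly, we get an $l$-good family in this open set, which is absurd.\qed

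\subsection{The rank two}

Here we set $X:=\Pf$ and $F_l(x):=\supp(x)$, so that $O$ is countable. A map is {\bf nowhere constant} if it is constant on no nonempty open set.

\pf{Remark} Let $Q$ be metrizable, let $h:Q\to\Pf$ be continuous and nowhere constant, and let $V\subseteq Q$ be nonempty and open. We can choose points $z_s\in V$, for $s\in\omega^{\leq k}$, with $\lim_iz_{si}=z_s$ and $h(z_{si})\neq h(z_s)$. Then $(\supp(h(z_s)))_{s\in\omega^k}$ is a full $k$-array, and $(\supp(h'(z_s)))_{s\in\omega^k}$ is a $k$-array for any continuous $h':Q\to\Pf$.

\begin{lem}\label{rig2} Let $Q$ be metrizable, and let $h,h':Q\to\Pf$ be $O$-equivalent and nowhere constant. Then $h=h'$.
\end{lem}

\pf{Proof} Otherwise, passing to a nonempty open set, we may assume that $h[Q]\subseteq N_u$ and $h'[Q]\subseteq N_{u'}$ with $u,u'$ incomparable. Pick $z_0\in Q$. The map $h'$ is not constant on the nonempty open set $\{z\mid h(z)\neq h(z_0)\}$, so this set contains $z_1$ with $h'(z_1)\neq h'(z_0)$. The sequences $r:=h(z_0)\wedge h(z_1)$ and $r':=h'(z_0)\wedge h'(z_1)$ do not change when $z_0,z_1$ move in small neighborhoods. Applying the remark in these neighborhoods and Lemma \ref{osc}.(b), for every $n$, we get $\alpha(r)=\alpha(r')$. This contradicts $(**)$.\qed

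If $h:2^\omega\to2^\omega$ is continuous and $h^{-1}(\Pf)=\Pf$, then $h|\Pf$ is nowhere constant, since $\Pf$ is dense and co-dense. By Lemmas \ref{cx}.(b) and \ref{rig2}, it follows that {\it Lemma \ref{rig3} also holds when $\xi=2$}.

\begin{lem}\label{edge} Let $h:2^\omega\to2^\omega$ be continuous with $h^{-1}(\Pf)=\Pf$, and let $R:=(h\times h)^{-1}(O)$. Then every nonempty open set contains both ends of some edge of $R$, and $R$ is not $\Pg2$.
\end{lem}

\pf{Proof} In the given open set, pick two points of $\Pf$ with different images. Applying the remark with $k=3$ in small neighborhoods of them, and then Lemma \ref{osc}.(a), we get an edge $(z,z')$.

By symmetry, we may assume that the largest element of $\supp(h(z))\triangle\supp(h(z'))$ is in $\supp(h(z))$. Adding large integers to $\supp(h(z))$ then changes neither the oscillation nor the common initial segment. So the section of $R$ at $z'$ coincides with $\Pf$ in a neighborhood of $z$. By Baire's theorem, it is not $\Pg2$.\qed

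\subsection{Proof of Theorems \ref{neg} and \ref{main}.(2)}

\noindent{\bf Proof of Theorem \ref{neg}.} If $\G\neq\Pg2$, we define $\mathbb G$ on $\D$ by
$$((\eps,x),(\eps',y))\in\mathbb G\ \Leftrightarrow\ \eps\neq\eps'\ \wedge\ (x,y)\in\Delta(\C)\cup O.$$
If $\G=\Pg2$, we let $\mathbb G:=O$, on $2^\omega$. In both cases $\mathbb G$ is a Borel graph with $\Sg\eta$ sections, which is locally countable if $\xi=2$. It is not in $\G$, because $\C\notin\G$ in the first case, and by Lemma \ref{edge} in the second.

Let $(Z,R)$ be a non-$\G$ relation, and let $\varphi$ reduce it to $\mathbb G$. We write $\varphi=(\varphi_0,\varphi_1)$ in the first case, and $\varphi_1:=\varphi$ in the second. We prove the following.

\begin{itemize}
\item[(A)] There are compact sets $Z_a\subseteq Z$, for $a\in2^\omega$, such that $R\cap Z_a^2\notin\G$ and the sets $\varphi_1[Z_a]$ have pairwise finite intersections.
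\item[(B)] If $\varphi'$ is any other reduction of $R$ to $\mathbb G$, then $\varphi_1[Z]\cap\varphi'_1[Z]$ is infinite.
\end{itemize}

This is enough. Indeed, if $a\neq b$, then a non-$\G$ relation below both $R\cap Z_a^2$ and $R\cap Z_b^2$ would have two reductions to $\mathbb G$ violating (B).

\pf{Case 1} $\G\neq\Pg2$, so that $O\in\G$.

Consider the closed set
$$D_\varphi:=\{(z,z')\in Z^2\mid\varphi_0(z)\neq\varphi_0(z')\wedge\varphi_1(z)=\varphi_1(z')\},$$
and define $h:D_\varphi\to2^\omega$ by $h(z,z'):=\varphi_1(z)$. Then $R\setminus D_\varphi\in\G$ and $R\cap D_\varphi=h^{-1}(\C)$. So $h$ is complex on $D_\varphi$. Lemma \ref{cx}.(c) gives compact sets $D_a\subseteq D_\varphi$, and we let $Z_a$ be the union of the two projections of $D_a$. As $\varphi_1[Z_a]=h[D_a]$ and $D_a\subseteq Z_a^2$, (A) holds.

Define $D_{\varphi'}$ and $h'$ similarly. As $R\setminus(D_\varphi\cap D_{\varphi'})\in\G$, the map $h$ is complex on $D_\varphi\cap D_{\varphi'}$. So it is complex on a relatively clopen subset $D$ on which $\varphi_0(z)$ and $\varphi'_0(z)$ are constant. On $D$, both $h^{-1}(\C)$ and $h'^{-1}(\C)$ are equal to $R\cap D$. If $p=(z,z')$ and $q=(y,y')$ are in $D$, then
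$$(h(p),h(q))\in\Delta(\C)\cup O\ \Leftrightarrow\ (z,y')\in R\ \Leftrightarrow\ (h'(p),h'(q))\in\Delta(\C)\cup O.$$
So $h$ and $h'$ are $O$-equivalent on $D$. By Lemmas \ref{rig3} and \ref{cx}.(a), $h$ is complex on $\{p\in D\mid h(p)=h'(p)\}$. In particular, it takes infinitely many values there, which gives (B).

\pf{Case 2} $\G=\Pg2$.

As $\Pf^2$ is countable, $O$ is a $\Pg2$ subset of $\Pf^2$. So $R$ is a $\Pg2$ subset of $\varphi^{-1}(\Pf)^2$, and $\varphi$ must be complex on $Z$. Lemma \ref{cx}.(c) gives the sets $Z_a$. By Lemmas \ref{cx}.(b) and \ref{edge}, $R\cap Z_a^2$ is not $\Pg2$, so (A) holds.

Let $g$ be given by Lemma \ref{cx}.(b) for $\varphi$, and put $h:=\varphi\circ g$ and $h':=\varphi'\circ g$. Let $Q$ be the set of ends of the edges of the graph $(h\times h)^{-1}(O)=(h'\times h')^{-1}(O)$. Both maps send $Q$ into $\Pf$. By Lemma \ref{edge}, $Q$ is nonempty and each of its nonempty open subsets contains an edge. So $h|Q$ and $h'|Q$ are nowhere constant, and they are equal by Lemma \ref{rig2}. Their common range is infinite, since a continuous map with finite range is locally constant. This gives (B).\qed

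\noindent{\bf Proof of Theorem \ref{main}.(2) and Corollary \ref{answer}.} Each class under consideration contains the graph $\mathbb G$ of Theorem \ref{neg} (take $\eta:=\xi$ for the corollary). It also contains the non-$\G$ restrictions of its members to compact sets. Let $\mathcal B$ be a basis for this class, for $\leq_c$ or $\sqsubseteq_c$, and let $R\in\mathcal B$ be below $\mathbb G$. Each of the restrictions of $R$ given by Theorem \ref{neg} is above some $R_a\in\mathcal B$. The $R_a$'s are pairwise distinct, by incompatibility, so $\mathcal B$ has size at least continuum. They are all below $R$, so $\mathcal B$ is not an antichain.\qed

\section{References}

\noindent[B]\ \ J. E. Baumgartner, Partition relations for countable topological spaces, {\it J. Combin. Theory Ser. A} 43 (1986), 178-195

\noindent[D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

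\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[L1]\ \ D. Lecomte, On the complexity of Borel equivalence relations with some countability property, {\it Trans. Amer. Math. Soc.} 373, 3 (2020), 1845-1883

\noindent[L2]\ \ D. Lecomte, On small analytic relations, arXiv:2005.13212 (we use the numbering of the May 2020 version)

\noindent[L-M]\ \ D. Lecomte and B. D. Miller, Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number, {\it J. Math. Log.} 8 (2008), 121-162

\noindent[Lo]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent[Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

\noindent[T]\ \ S. Todor\v cevi\'c, {\it Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010

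\end{document}
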